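\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\pa}{\partial}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}
\newcommand{\ep}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bf Invisible Jump Defects in the Bosonic Thirring Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{center}
{\large\bf ABSTRACT}
\end{center}
\noindent
In this paper we determine the jump defects of the Bosonic Thirring model which reflect nothing. The defect is an arbitrary analytic system with finitely many internal variables. No Lagrangian, conservation law, symmetry or Lax pair is assumed. We call it invisible if small waves sent from one side evolve on that side exactly as they do without the defect. We prove that a defect is invisible if and only if it acts on the fields as a finite chain of frozen B\"acklund transformations and a constant phase. It is then invisible from both sides and at any amplitude. It is fixed by its linear transmission factor, which can be any rational function of modulus one on the real axis. We also prove that for every other Lorentz and phase invariant potential in the Dirac equation, an invisible defect with phase symmetry is a constant phase.

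\section{Introduction}

A B\"acklund transformation frozen at one point can join two solutions of an integrable field equation without destroying integrability. Bowcock, Corrigan and Zambon \cite{BCZ} found this for scalar fields, and noticed that the linear reflection coefficient of such a defect vanishes. Defects with internal variables (type II) are studied in \cite{CZ1}. For the Bosonic Thirring model, Aguirre, Gomes, Ymai and Zimerman \cite{AGYZ} proposed a one-parameter defect by analogy with the Grassmannian model. They tested it on transitions with at most two solitons and gave its defect matrix. Aguirre \cite{Ag} then obtained the modified conserved charges, and asked why the model seems to have no type I defects, that is, none without internal variables. The bulk transformation with a complex parameter can be found in \cite{CPS,Deg}.

The known classifications start from some form of integrability, such as a defect matrix of given shape \cite{Cau} or a Lagrangian with a conserved momentum \cite{CZ2}. In the quantum theory, factorized scattering of interacting particles excludes simultaneous reflection and transmission \cite{DMS}. Dorey and Polvara \cite{DP} suggested constructing defects from the absence of particle production. Here we assume only the absence of reflection, and derive the B\"acklund transformation from it. We know of no earlier result of this kind. For the defect of \cite{AGYZ} it means that the proposed nonlinear conditions are forced: every invisible defect with the same linearization acts on the fields in the same way.

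The reason is algebraic. A harmonic of frequency $\omega$ generated at the defect can leave with wave number $\pm\sqrt{\omega^2-1}$, and its source is a rational function of the parameters of the incoming waves. Such a source cannot distinguish the two signs of the root. If the harmonic is not reflected, it is therefore not transmitted either.

In section 2 we describe the general defect and the B\"acklund defects, and state the two theorems. In section 3 we use the Lax pair and the defect matrix to show that B\"acklund defects are invisible. This is the standard Darboux construction, used to continue a solution across a boundary in the spirit of \cite{Tar}.

In section 4 we show that an invisible defect transmits any number of waves in a factorized way. We use the perturbiner expansion of \cite{RS} (see \cite{LJ} for a version with a boundary), and the probing of a nonlinear system by growing exponentials \cite{Rugh}. In section 5 we find the possible transmission factors and complete the classification.

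Finally, in section 6 we treat the other nonlinear Dirac equations. The analytic estimates and one amplitude computation are in the appendices.

\section{Bosonic Thirring Model with a General Jump Defect}

Let $\xi=\frac12(t+x)$ and $\eta=\frac12(t-x)$, so that $\pa_\xi=\pa_t+\pa_x$ and $\pa_\eta=\pa_t-\pa_x$. We set the mass to one and consider commuting fields obeying
\begin{equation}\label{bulk}
i\pa_\eta u=v+\frac{\pa W}{\pa\bar u},\qquad i\pa_\xi v=u+\frac{\pa W}{\pa\bar v}.
\end{equation}
Here $W$ is a real-valued analytic function of $s=\bar uv$ and $\bar s$, without constant or linear terms. This is the general analytic potential invariant under boosts and phase rotations. The Bosonic Thirring model is $W=gs\bar s$ with $g\ne0$. Rescaling the fields makes $|g|=1$, and $(u,v)\mapsto(\bar u,-\bar v)$ reverses the sign of $g$. So for this model we take $g=1$:
\begin{equation}\label{btm}
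i\pa_\eta u=v+|v|^2u,\qquad i\pa_\xi v=u+|u|^2v .
\end{equation}

We write $(u,v)$ for the fields in $x<0$ and $(\tu,\tv)$ for those in $x>0$. The first component moves to the left and the second to the right. Thus at $x=0$ the defect receives the input $I=(\tu,v)$ and must supply the output $O=(u,\tv)$. A \emph{defect} is a system
\begin{equation}\label{defect}
\frac{dq}{dt}=F(q,I),\qquad O=G(q,I),
\end{equation}
where $q$ lies in a real analytic manifold of finite dimension $d\ge0$, and $F,G$ are real analytic in $(q,I)$, $I\in\CC^2$. There is a marked \emph{rest point} $q=0$ with $F(0,0)=0$ and $G(0,0)=0$. It need not be stable.

A solution is continuous on each side and satisfies (\ref{bulk}) integrated along the characteristics. We always start with the defect at rest and with continuous data vanishing at $x=0$. The usual contraction argument gives local existence, uniqueness, continuous dependence and finite speed of propagation. Uniformly small data give a solution on any prescribed time interval.

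The defect is \emph{invisible from the left} if the following holds for every $L>0$. For all data which vanish on $x\geq0$ and are sufficiently small in the supremum norm, depending on $L$, the fields in $x<0$, $0\le t\le L$, coincide with the solution of (\ref{bulk}) on the whole line with the same data. Invisibility from the right is defined in the same way.

Two defects are \emph{equivalent} if, started at rest, they give the same output for every continuous input with $I(0)=0$, of any size, as long as both solutions of (\ref{defect}) exist. Equivalent defects produce the same fields on both sides.

\subsection{B\"acklund Defects}

Fix $\kappa>0$ and $0<|\gamma|<\pi$. The set
\begin{equation}\label{sphere}
\Sigma=\bigl\{(X,\theta)\in\CC\times\RR:\ |X|^2=2\kappa(\cos2\theta-\cos\gamma),\ |\theta|\le|\gamma|/2\bigr\}
\end{equation}
is an analytic two-sphere. We write the B\"acklund transformation of (\ref{btm}) as
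\begin{align}
X&=e^{i\theta}v-e^{-i\theta}\tv=\kappa\bigl(e^{i\theta}\tu-e^{-i\theta}u\bigr),\label{B1}\\
i\pa_\eta X&=\tfrac12(|v|^2+|\tv|^2)X+\kappa\bigl(e^{i\theta}\tv-e^{-i\theta}v\bigr),& \pa_\eta\theta&=\tfrac12(|\tv|^2-|v|^2),\label{B2}\\
i\pa_\xi X&=\tfrac12(|u|^2+|\tu|^2)X+e^{i\theta}u-e^{-i\theta}\tu,& \pa_\xi\theta&=\tfrac12(|u|^2-|\tu|^2).\label{B3}
\end{align}
We shall see in section 3 that these equations preserve $\Sigma$. The \emph{B\"acklund defect} $B(\kappa,\gamma)$ has state $q=(X,\theta)\in\Sigma$ and rest point $(0,\gamma/2)$. Its outputs are
\begin{equation}\label{out}
u=e^{2i\theta}\tu-\kappa^{-1}e^{i\theta}X,\qquad \tv=e^{2i\theta}v-e^{i\theta}X,
\end{equation}
and its evolution is given by $\pa_t=\frac12(\pa_\xi+\pa_\eta)$ in (\ref{B2}) and (\ref{B3}).

A \emph{chain} consists of $N\ge0$ B\"acklund defects, all placed at $x=0$, followed by a constant phase rotation $(\tu,\tv)=c\,(u,v)$, $|c|=1$. The right fields of each member are the left fields of the next. By (\ref{out}) a chain has the form (\ref{defect}), with $d=2N$.

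The defect of \cite{AGYZ} with parameter $a>0$ is obtained by putting
\[
\kappa=a,\quad \gamma=\frac\pi2,\quad \theta=\frac{\pi-N_D}{4},\quad (u,v)=(\phi_1^{(1)},\phi_2^{(1)}),\quad(\tu,\tv)=i(\phi_1^{(2)},\phi_2^{(2)}),
\]
and taking $X$ to be $iae^{i\pi/4}$ times the auxiliary field used there. The arcsine formula of \cite{AGYZ} for the defect charge $N_D$ describes the hemisphere $\theta\geq0$.

\subsection{Statement of the Results}

\begin{theorem}\label{main}
For a defect (\ref{defect}) of the Bosonic Thirring model the following are equivalent:
\begin{enumerate}
\item[(a)] it is invisible from the left;
\item[(b)] it is invisible from the right;
\item[(c)] it is equivalent to a chain.
\end{enumerate}
Invisibility then holds for data of any size, as long as the solution exists.

The linear transmission factor $\tau(z)$, defined in sections 4 and 5, gives a bijection from the equivalence classes of invisible defects onto the rational functions with $|\tau|=1$ on the real axis. If $\tau$ has degree $N$, then $d\ge2N$, and a chain attains this bound.
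\end{theorem}

\begin{theorem}\label{other}
Suppose that $W$ is not of the form $gs\bar s$ with $g\in\RR$. Consider a defect of (\ref{bulk}) which is invisible from one side, and whose linearized map from inputs to outputs commutes with phase rotations. Then it is equivalent to a constant phase rotation.
\end{theorem}

Theorem \ref{other} applies in particular to the massive Gross--Neveu (Soler) potential, which is proportional to $(s+\bar s)^2$.

\section{Lax Pair and Defect Matrix}

The equations (\ref{btm}) are the compatibility condition \cite{KM} of $i\pa_\eta\Psi=A_\eta\Psi$ and $i\pa_\xi\Psi=A_\xi\Psi$, where
\begin{equation}
A_\eta=\frac{\lambda^2+|v|^2}{2}\,\sigma_3+\lambda\begin{pmatrix}0&v\\-\bar v&0\end{pmatrix},\qquad
A_\xi=\frac{\lambda^{-2}+|u|^2}{2}\,\sigma_3-\frac1\lambda\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix}.
\end{equation}
We take the defect matrix in the form used in \cite{AGYZ},
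\begin{equation}
K(\lambda)=\begin{pmatrix}\lambda e^{i\theta}+\kappa\lambda^{-1}e^{-i\theta}&X\\ \bar X&\lambda e^{-i\theta}+\kappa\lambda^{-1}e^{i\theta}\end{pmatrix}.
\end{equation}
The relations (\ref{B1}) imply
\[
\tv\bar X+X\bar v=e^{i\theta}(|v|^2-|\tv|^2),\qquad \tu\bar X+X\bar u=\kappa e^{-i\theta}(|\tu|^2-|u|^2).
\]
Using these and comparing powers of $\lambda$, one finds that (\ref{B2}) and (\ref{B3}) are respectively equivalent to
\begin{equation}\label{gauge}
i\pa_\eta K=\tilde A_\eta K-KA_\eta,\qquad i\pa_\xi K=\tilde A_\xi K-KA_\xi .
\end{equation}
The connections are traceless, so $\det K=\lambda^2+\kappa^2\lambda^{-2}+2\kappa\cos2\theta-|X|^2$ is constant. Hence $\Sigma$ is preserved.

\begin{proposition}\label{chain}
For a chain, solutions exist for all $t\ge0$. A chain is invisible from both sides, for data of any size.
\end{proposition}

\begin{proof}
Along its characteristics $|u|$ changes at a rate at most $|v|$, and conversely. By (\ref{out}), crossing the chain changes either modulus by a bounded amount. Since $\Sigma$ is compact, Gronwall's inequality gives global existence.

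At $\lambda=\mu=i\sqrt\kappa\,e^{i\gamma/2}$ and on $\Sigma$, the defect matrix is
\[
K(\mu)=-2\sqrt\kappa\,\sin\frac\gamma2\,\cos\theta\,\bigl(1+\mathbf n\cdot\boldsymbol\sigma\bigr),\qquad
n_3=\frac{\tan\theta}{\tan\frac\gamma2},\quad n_1-in_2=\frac{-X}{2\sqrt\kappa\sin\frac\gamma2\cos\theta},
\]
with $|\mathbf n|=1$. These formulas can be inverted, so $(X,\theta)\mapsto\ker K(\mu)$ is a diffeomorphism from $\Sigma$ to $\CC\mathbb P^1$.

Let $(u,v)$ be a smooth solution on the whole line, and eliminate $\tu,\tv$ by (\ref{B1}). Then (\ref{B2}) and (\ref{B3}) are ordinary differential equations on $\Sigma$. By (\ref{gauge}) they move the line $\ker K(\mu)$ according to the two linear equations for $\Psi$ at $\lambda=\mu$. Those equations are compatible. So (\ref{B2}) and (\ref{B3}) have a common solution which is at the rest point when $t=x=0$. By (\ref{gauge}) the connection $\tilde A$ is flat, and so $(\tu,\tv)$ solves (\ref{btm}).

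Now suppose that $u=v=0$ for $t=0$, $x\ge0$. On that half-line $(X,\theta)$ stays at the rest point, so $\tu=\tv=0$ there too. Repeat the construction for each member of the chain. Keep the original solution in $x<0$, the last one in $x>0$, and the defect variables at $x=0$. This solves the problem with the chain, and by uniqueness the chain is invisible from the left. Continuous data follow by approximation.

Finally, the reflection $x\mapsto-x$, $(u,v,\tu,\tv)\mapsto(\tv,\tu,v,u)$, $X\mapsto X/\kappa$ preserves (\ref{btm}) and takes $B(\kappa,\gamma)$ to $B(\kappa^{-1},\gamma)$. Phase rotations can be moved through a B\"acklund defect by rotating $X$. So the reflection takes chains to chains, which gives invisibility from the right.
\end{proof}

\section{Multi-wave Formulation}

In this section $W$ is arbitrary. The word \emph{generic} means outside a proper algebraic subset.

\subsection{Multi-wave Solutions}

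We treat $u,\bar u,v,\bar v$ as independent and set $U=(u,\bar u)^T$, $V=(v,-\bar v)^T$, with components labelled by $\pm$. Equations (\ref{bulk}) and their conjugates become
\begin{equation}
i\pa_\eta U=V+\cN,\qquad i\pa_\xi V=U+\cM,\qquad \cN=\binom{W_{\bar u}}{-W_u},\quad \cM=\binom{W_{\bar v}}{W_v}.
\end{equation}
The linear equations have the waves
\begin{equation}
(U,V)=(a,za)E(z),\qquad E(z)=e^{-iz\eta-i\xi/z},\qquad a\in\CC^2,
\end{equation}
of frequency $\omega(z)=\frac12(z+z^{-1})$ and wave number $\frac12(z-z^{-1})$. The waves $z$ and $z^{-1}$ have the same frequency. If $\im\omega>0$, the one with $|z|>1$ decays as $x\to+\infty$.

Take $n$ waves $(a_j,z_j)$ and commuting symbols $\ep_j$ with $\ep_j^2=0$. For a nonempty $S\subset\{1,\dots,n\}$ put
\[
\ep_S=\prod_{j\in S}\ep_j,\qquad p_S=\sum_{j\in S}z_j,\qquad r_S=\sum_{j\in S}z_j^{-1},\qquad \omega_S=\tfrac12(p_S+r_S).
\]
The \emph{multi-wave solution}, or perturbiner, is
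\begin{equation}
(U,V)=\sum_S\ep_S\,(U_S,V_S)\prod_{j\in S}E(z_j),\qquad (U_j,V_j)=(a_j,z_ja_j).
\end{equation}
For $|S|\geq2$ the field equations give
\begin{equation}\label{rec}
U_S=\frac{r_S\cN_S+\cM_S}{p_Sr_S-1},\qquad V_S=\frac{\cN_S+p_S\cM_S}{p_Sr_S-1}.
\end{equation}
Here $\cN_S,\cM_S$ are the corresponding coefficients of $\cN,\cM$, and they involve only proper subsets of $S$. So $U_S,V_S$ are rational in the $z_j$ and linear in each $a_j$, $j\in S$.

The defect is expanded in the same way, with $I=(\tilde U,V)$ and $O=(U,\tilde V)$ in $\CC^4$. For an input $I=\sum_S\ep_SI_Se^{-i\omega_St}$, we solve (\ref{defect}) recursively for $q=\sum_S\ep_Sq_Se^{-i\omega_St}$. The output $\cH(I)$ has coefficients
\begin{equation}\label{volt}
\cH(I)_S=H(\omega_S)I_S+\Xi_S,\qquad H(\omega)=G_I+G_q(-i\omega-F_q)^{-1}F_I ,
\end{equation}
with the derivatives taken at rest. The term $\Xi_S$ involves only the $I_{S'}$ and $q_{S'}$ with $S'\subsetneq S$. The only denominators introduced by the defect are $\chi(\omega_{S'})$, $S'\subseteq S$, where $\chi(\omega)=\det(-i\omega-F_q)$.

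Let $\cH_n(\omega_1,\dots,\omega_n;I_1,\dots,I_n)$ be the coefficient of $\ep_1\cdots\ep_n$ in the output for the input $\sum_j\ep_jI_je^{-i\omega_jt}$. It is rational in the $\omega_j$ and multilinear in the $I_j$. For a general input,
\begin{equation}\label{part}
\cH(I)_S=\sum\cH_m(\omega_{S_1},\dots,\omega_{S_m};I_{S_1},\dots,I_{S_m}),
\end{equation}
summed over the partitions of $S$ into nonempty sets $S_1,\dots,S_m$.

To use invisibility we consider the \emph{driven problem}. Keep only the defect and the half-line $x>0$, prescribe the signal $V(t,0)$ arriving from the left, and record the returned signal $U(t,0)$. The following lemma is proved in appendix A.

\begin{lemma}\label{an}
For $\nu>0$ sufficiently large the following statements hold.

(i) Let the prescribed signal be $\sum_S\ep_Sf_Se^{-i\omega_St}$ with all $\im\omega_j>\nu$. The driven problem has exactly one solution whose coefficients are $O(e^{\nu t})$ uniformly on $t\le0$, $x\ge0$. If the defect is invisible from the left, the returned signal is the same as without the defect.

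(ii) Two defects with the same $\cH_n$ for all $n$ are equivalent.
\end{lemma}

\subsection{Factorized Transmission}

In $2\times2$ blocks the linearized defect conditions are
\begin{equation}\label{lin}
U=H_{11}\tilde U+H_{12}V,\qquad \tilde V=H_{21}\tilde U+H_{22}V .
\end{equation}
The blocks are rational in $\omega$ and bounded as $\omega\to\infty$. Put $(U,V)=(a,za)$ and $(\tilde U,\tilde V)=(\tilde a,z\tilde a)$, at frequency $\omega(z)$. The second equation gives $\tilde a=T(z)a$, where
\begin{equation}\label{T}
T(z)=z\,(z-H_{21})^{-1}H_{22}
\end{equation}
is a rational matrix function of $z$, the \emph{transmission matrix}.

\begin{proposition}\label{fact}
Let the defect be invisible from the left. Then $\det T\not\equiv0$. For every $n$, the multi-wave solution with amplitudes $a_j$ on the left and the one with amplitudes $T(z_j)a_j$ on the right satisfy $O=\cH(I)$, identically in the $z_j$.
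\end{proposition}

\begin{proof}
All the expressions are rational, so we may take generic $z_j$ with $|z_j|>1$ and $\im\omega(z_j)>\nu$. As the prescribed signal take $V(t,0)$ from the left multi-wave solution. Without the defect, that solution itself solves the driven problem on $x\geq0$ and has the decay required in Lemma \ref{an}. So the returned signal, with or without the defect, is its value $U(t,0)$.

For $n=1$ the driven problem with the defect is solved by the wave of amplitude $T(z)a$. Equality of the returned signals gives the first equation in (\ref{lin}), that is,
\begin{equation}\label{HT}
H_{11}T=1-zH_{12}.
\end{equation}
Since $z^2=2\omega z-1$,
\[
\det(1-zH_{12})=(1-\det H_{12})+z\,(2\omega\det H_{12}-\tr H_{12}).
\]
As $z$ is not a rational function of $\omega$, this could vanish identically only if $\det H_{12}=1$ and $\tr H_{12}=2\omega$. That contradicts the boundedness of $H_{12}$. So $H_{11}$ and $T$ are generically invertible.

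Let $n\geq2$ and $S=\{1,\dots,n\}$, and suppose the claim known for fewer waves. Then the two multi-wave solutions can fail to satisfy the defect conditions only at order $\ep_S$. Write
\[
(\Delta_1,\Delta_2)=O_S-\cH(I)_S,
\]
which is rational in the $z_j$. Let $Z$ be the root of $\omega(Z)=\omega_S$ with $|Z|>1$. Add $\ep_S(b,Zb)E(Z)$ to the solution on the right. Since $\ep_j\ep_S=0$, the field equations still hold. The condition on $\tilde V$ is now satisfied if
\begin{equation}\label{c1}
(Z-H_{21})\,b=-\Delta_2,
\end{equation}
with the blocks evaluated at $\omega_S$. This determines $b$ and solves the driven problem. Its returned signal must be $U(t,0)$, which means
\begin{equation}\label{c2}
H_{11}b=\Delta_1 .
\end{equation}
By (\ref{c2}), $b$ is a rational function of the $z_j$. By (\ref{c1}), so is $Zb$. If $b\not\equiv0$, then $Z$ is rational, and $\omega_S^2-1=(Z-\omega_S)^2$ is the square of a rational function. But
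\[
4(\omega_S^2-1)=(z_1+z_1^{-1}+C-2)(z_1+z_1^{-1}+C+2),\qquad C=\sum_{j\ge2}(z_j+z_j^{-1}),
\]
has four simple zeros in $z_1$ for generic $C$. Therefore $b=0$ and $\Delta_1=\Delta_2=0$.
\end{proof}

The identity just proved holds for all generic $z_j$. In particular it holds when some of the waves come from the right, although invisibility was assumed only from the left. This is what makes the next step possible.

\begin{proposition}\label{uniq}
Two defects which are invisible from the left and have the same $T$ are equivalent.
\end{proposition}

\begin{proof}
At a generic frequency, the waves $z$ and $z^{-1}$ give the inputs $(T(z)a,za)$ and $(T(z^{-1})a',z^{-1}a')$. These span $\CC^4$. Indeed, if their sum vanishes, then so does the corresponding output, by (\ref{lin}). Hence $a+a'=0$ and $za+z^{-1}a'=0$, so $a=a'=0$.

Suppose that the $\cH_m$ of the two defects agree for $m<n$. By Proposition \ref{fact}, both defects are satisfied by the same pairs of multi-wave solutions. Subtracting the two equations (\ref{part}) shows that their $\cH_n$ agree on the first order inputs $I_1,\dots,I_n$ of any such pair. For generic frequencies we may choose either root $z_j^{\pm1}$ for each $j$, so each $I_j$ ranges over a spanning set. Thus the $\cH_n$ agree. We conclude by induction and Lemma \ref{an}(ii).
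\end{proof}

Since the defect conditions are real, they are preserved by $(U,V)\mapsto(\sigma_1\bar U,-\sigma_1\bar V)$. This takes the wave $(a,z)$ to the wave $(\sigma_1\bar a,-\bar z)$. Consequently
\begin{equation}\label{real}
T(-\bar z)=\sigma_1\overline{T(z)}\,\sigma_1 .
\end{equation}

\section{Classification of the Invisible Defects}

We return to the Thirring model, for which $\cN=-V_+V_-\sigma_3U$ and $\cM=U_+U_-\sigma_3V$.

\subsection{The Transmission Factor}

\begin{proposition}\label{unit}
If the defect is invisible from the left, then $T$ is diagonal, and $\tau=T_{++}$ has modulus one on the real axis.
\end{proposition}

\begin{proof}
Take $S=\{1,2,3\}$ and write $\langle a,b\rangle=a_+b_-+a_-b_+$. The second order coefficients of the multi-wave solution vanish, and
\[
\cN_S=-\sum z_jz_k\langle a_j,a_k\rangle\,\sigma_3a_l,\qquad \cM_S=\sum z_l\langle a_j,a_k\rangle\,\sigma_3a_l,
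\]
where the sums run over cyclic permutations $(j,k,l)$. Moreover,
\begin{equation}\label{three}
p_Sr_S-1=\frac{(z_1+z_2)(z_2+z_3)(z_3+z_1)}{z_1z_2z_3}.
\end{equation}
Put $z_1=z+\delta$, $z_2=-z$, $z_3=z+\delta'$ with $z$ generic, and $a_1=a_3=a$, $a_2=b$. By (\ref{rec}), $\delta\delta'(U_S,V_S)$ is holomorphic at $\delta=\delta'=0$, with value
\begin{equation}\label{res}
-2z^3\bigl(\rho(a,b),\,z\rho(a,b)\bigr),\qquad \rho(a,b)=\bigl(a_+^2b_-,\,-a_-^2b_+\bigr)^T .
\end{equation}
On the right of the defect, $\rho(a,b)$ is replaced by $\rho(T(z)a,T(-z)b)$.

We take the coefficient of $(\delta\delta')^{-1}$ in the Laurent expansion of $O_S=H(\omega_S)I_S+\Xi_S$. Each term of $\Xi_S$ contains at most one of $q_{12},q_{13},q_{23}$, and hence at most one of the denominators $\chi(\omega_{12})$, $\chi(\omega_{13})$, $\chi(\omega_{23})$. The frequency $\omega_{12}$ depends only on $\delta$, and $\omega_{23}$ only on $\delta'$. All other denominators are nonzero at $\delta=\delta'=0$. So each term of $\Xi_S$ is holomorphic in at least one of $\delta,\delta'$, and does not contribute.

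It follows that the values (\ref{res}) on the two sides satisfy (\ref{lin}) at the frequency $\omega(z)$. By (\ref{T}),
\begin{equation}
\rho\bigl(T(z)a,T(-z)b\bigr)=T(z)\,\rho(a,b).
\end{equation}
With $T=T(z)$ and $\hat T=T(-z)$, the first component reads
\[
(T_{++}a_++T_{+-}a_-)^2\,(\hat T_{-+}b_++\hat T_{--}b_-)=T_{++}a_+^2b_--T_{+-}a_-^2b_+ .
\]
Since $\hat T$ is invertible, the coefficient of $a_+a_-$ gives $T_{++}T_{+-}=0$. If $T_{+-}\not\equiv0$, the coefficient of $a_-^2b_+$ gives $T_{+-}\hat T_{-+}=-1$. For real $z$ this says $|T_{+-}|^2=-1$ by (\ref{real}), which is impossible. So $T_{+-}=0$, and $T_{-+}=0$ by (\ref{real}). The coefficient of $a_+^2b_-$ now gives $T_{++}\hat T_{--}=1$, which for real $z$ is $|\tau(z)|^2=1$.
\end{proof}

By (\ref{real}), the \emph{transmission factor} $\tau$ determines $T$. For $B(\kappa,\gamma)$ we put $\theta=\gamma/2$, $v=zu$ and $\tv=z\tu$ in (\ref{B1}), and obtain
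\begin{equation}\label{tauB}
\tau(z)=e^{i\gamma}\,\frac{z-\zeta}{z-\bar\zeta},\qquad \zeta=-\kappa e^{-i\gamma}.
\end{equation}
Every non-real $\zeta$ occurs. The factor of a chain is the product of the factors of its members.

For the defect of \cite{AGYZ} we get $\tau=(z-ia)/(z+ia)$. With $z=1/\gamma_j$ and $\sigma=i/a$ this is the factor $(\sigma+\gamma_j)/(\sigma-\gamma_j)$ found there for one and two solitons.

\subsection{Proof of Theorem \ref{main}}

Let the defect be invisible from the left. By Proposition \ref{unit} the rational function $\tau$ satisfies $\tau(z)\overline{\tau(\bar z)}=1$. Hence
\[
\tau(z)=c\prod_{j=1}^N\frac{z-\zeta_j}{z-\bar\zeta_j},\qquad |c|=1,\quad \zeta_j\notin\RR,
\]
where $N$ is its degree. By (\ref{tauB}), every such function is the factor of a chain of $N$ B\"acklund defects. That chain is invisible by Proposition \ref{chain}, so it is equivalent to the given defect by Proposition \ref{uniq}. Thus (a) implies (c).

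The reflection used in section 3 shows that (b) implies (c). Proposition \ref{chain} shows that (c) implies (a) and (b), for data of any size. Equivalent defects have the same $H$, and so the same $\tau$. This proves the bijection.

It remains to show $d\geq2N$. This is the usual count of the McMillan degree in linear system theory, which we do directly. Write $\tau=P/P^*$, where $P$ and $P^*(z)=\overline{P(\bar z)}$ are coprime polynomials of degree $N$, with $P(0)\neq0$. On pairs $\ell=(\ell_1,\ell_2)$ of functions of $t$ define
\[
\mathsf Z\,\ell=(\ell_2,\ 2i\pa_t\ell_2-\ell_1).
\]
At frequency $\omega(z)$ this operator has the eigenvectors $(1,z^{\pm1})$, with eigenvalues $z^{\pm1}$. Let $\ell$ be smooth, zero in the far past, and exponentially bounded with its derivatives. By the Laplace transform, the functions
\[
(u,v)=P^*(\mathsf Z)\ell,\qquad(\tu,\tv)=P(\mathsf Z)\ell
\]
satisfy the linearized defect conditions, starting from rest. Their input is $(\tu,v)=D(i\pa_t)\ell$ for a polynomial matrix $D$, and
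\[
\det D(\omega(z))=\frac{zP^*(z)P(z^{-1})-z^{-1}P(z)P^*(z^{-1})}{z-z^{-1}} .
\]
This has degree $N$ in $\omega$, as one sees by letting $z\to\infty$. So the solutions of $D(i\pa_t)\ell=0$ form a space of real dimension $2N$.

Multiply such a solution by a smooth function equal to $0$ for $t\le-1$ and to $1$ for $t\geq0$. The input then vanishes for $t\ge0$. So the state $q(0)\in\RR^d$ of the linearized defect determines $u,v,\tu,\tv$ for $t\ge0$. These determine $\ell$, because $P$ and $P^*$ are coprime. The real linear map $\ell\mapsto q(0)$ is therefore injective, and $d\geq2N$. \qed

\section{Other Nonlinear Dirac Equations}

We now prove Theorem \ref{other}. The reflection $x\mapsto-x$ preserves the class (\ref{bulk}), so we may assume invisibility from the left. By the phase symmetry and (\ref{real}),
\[
T=\mathrm{diag}(\tau,\tau^\sharp),\qquad \tau^\sharp(z)=\overline{\tau(-\bar z)}.
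\]

Fix $k\geq3$. Take $k$ waves $z_1,\dots,z_k$ of amplitude $(1,0)^T$, and $k-1$ waves $w_1,\dots,w_{k-1}$ of amplitude $(0,1)^T$. Let $S$ be the set of all $n=2k-1$ waves, and let $\cY_k$ be the hypersurface $p_Sr_S=1$, with all variables nonzero. With $w_k=-p_S$, it is given by
\begin{equation}\label{shell}
\sum_{j=1}^k(z_j+w_j)=0,\qquad\sum_{j=1}^k(z_j^{-1}+w_j^{-1})=0 .
\end{equation}
Let $p',r'$ be the sums $p_S,r_S$ with $z_1$ omitted. The equation of $\cY_k$ is
\[
r'z_1^2+p'r'z_1+p'=0.
\]
Its coefficients have no common factor. Its discriminant $p'r'(p'r'-4)$ has a simple zero along $p'=0$, and so is not a square. Thus $\cY_k$ is irreducible, and by symmetry any $n-1$ of the $n$ variables are independent on it.

Consequently the coefficients belonging to proper subsets of $S$ are regular at a generic point of $\cY_k$. We can define the tree amplitude
\begin{equation}
\cA_k=(\cN_S+p_S\cM_S)_+\big|_{\cY_k}.
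\end{equation}
The other component vanishes by phase invariance. Equivalently, $\cA_k$ is the coefficient of $\ep_1\cdots\ep_{2k}$ in $W$, evaluated on the multi-wave solution plus one more linear wave $w_k$, for which $(\bar u,\bar v)=(1,-w_k)$.

\begin{lemma}\label{prod}
If $\cA_k\not\equiv0$ for some $k\ge3$, then $\tau$ is a constant of modulus one.
\end{lemma}

\begin{proof}
Multiply $O_S=H(\omega_S)I_S+\Xi_S$ by $p_Sr_S-1$ and restrict to $\cY_k$. There $\omega_S=\omega(p_S)$ is not constant, so $\Xi_S$ is generically regular and drops out. By (\ref{rec}), what remains of $(U_S,V_S)$ is a wave with parameter $p_S$ and amplitude $(\cA_k/p_S,0)^T$. On the right this is multiplied by the transmission factors of the $n$ waves. Hence (\ref{T}) gives
\begin{equation}\label{mult}
\prod_{j=1}^k\tau(z_j)\prod_{j=1}^{k-1}\tau^\sharp(w_j)=\tau(p_S)\qquad\text{on }\cY_k .
\end{equation}
Vary $z_1,z_2,z_3$, keeping their sum, the sum of their inverses and all other variables fixed. We stay on $\cY_k$, so $\tau(z_1)\tau(z_2)\tau(z_3)$ is constant. Therefore the determinant with rows $\bigl(1,\ z_j^{-2},\ \tau'(z_j)/\tau(z_j)\bigr)$, $j=1,2,3$, vanishes for generic $z_1,z_2,z_3$. So $\tau'/\tau$ is a linear combination of $1$ and $z^{-2}$.

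The logarithmic derivative of a rational function has only simple poles and vanishes at infinity. Hence $\tau$ is constant, and (\ref{mult}) gives $|\tau|=1$.
\end{proof}

The Thirring model with $g=1$ has invisible defects with the non-constant factors (\ref{tauB}). By Lemma \ref{prod} its amplitudes $\cA_k$, $k\geq3$, all vanish. They are proportional to $g^{k-1}$, so they vanish for every $g$.

For a general potential write
\begin{equation}\label{W}
W=gs\bar s+\beta s^2+\bar\beta\bar s^2+\cdots,
\end{equation}
where the dots have degree at least three in $s,\bar s$. If $\beta\neq0$, we show in appendix B that $\cA_3\not\equiv0$.

If $\beta=0$, let $\sum_{j=0}^kc_js^j\bar s^{k-j}$ be the lowest nonzero homogeneous part of the dots. It exists by hypothesis, and $k\ge3$. It enters $\cA_k$ only through the linear waves, and the rest of $\cA_k$ is the vanishing Thirring amplitude. Thus
\begin{equation}
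\cA_k=\sum_{j=0}^kc_j\,\bigl(j!\,(k-j)!\bigr)^2\,e_j\,e'_{k-j},
\end{equation}
where $e_j$ and $e'_j$ are the elementary symmetric functions of $z_1,\dots,z_k$ and of $-w_1,\dots,-w_k$.

The conditions (\ref{shell}) say that $e_1=e_1'$ and $e_{k-1}/e_k=e'_{k-1}/e'_k$. Call the last ratio $\varrho$. Then $e_1,\varrho,e_k,e_k'$ and the $e_j,e'_j$ with $2\le j\le k-2$ are independent on $\cY_k$. The products $e_je'_{k-j}$ are
\[
e'_k,\qquad e_1\varrho\,e_k',\qquad e_je'_{k-j}\quad(2\le j\le k-2),\qquad e_1\varrho\,e_k,\qquad e_k .
\]
These are distinct monomials, so $\cA_k\not\equiv0$.

In both cases $\tau$ is a constant of modulus one, by Lemma \ref{prod}. The phase rotation by this constant is invisible and has the same $T$. Proposition \ref{uniq} completes the proof. \qed

\section{Conclusions}

We have shown that the absence of reflection is enough to produce the B\"acklund transformation of the Bosonic Thirring model, and with it a defect matrix. An invisible defect with $d\le1$ is equivalent to a constant phase. Among invisible defects of the form (\ref{defect}), this explains the lack of type I defects noted in \cite{Ag}. With one complex auxiliary field, the only other possibility is a single $B(\kappa,\gamma)$ and a phase. Since transmission factors multiply, the order of the members of a chain started at rest does not affect the fields, and $B(\kappa,-\gamma)$ cancels $B(\kappa,\gamma)$. For defects with phase symmetry, the existence of an invisible one other than a phase also singles out the Thirring interaction among the nonzero potentials in (\ref{bulk}).

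The classification concerns the action on the fields of a defect started at rest. It places no restriction on internal variables which the fields never excite or never feel. We have not treated non-analytic defect conditions, infinitely many internal variables, or the Grassmannian model.

\appendix

\section{Proof of Lemma \ref{an}}

Let $\cE$ denote the continuous functions on $t\le0$, or on $t\le0$, $x\geq0$, with finite norm $\sup e^{-\nu t}|f|$. This is a Banach algebra, so analytic nonlinearities vanishing at zero act analytically near its origin. Integration from the past, in $t$ or along a characteristic, has norm at most $1/\nu$.

Write $G=(G_1,G_2)$ and $I=(\tu(\cdot,0),f)$, where $f$ is the prescribed signal. The driven problem is
\begin{align*}
q(t)&=\int_{-\infty}^tF(q,I)\,dt',\\
\tu(t,x)&=-i\int_{-\infty}^t(\tv+W_{\bar u})(t',x+t-t')\,dt',\\
\tv(t,x)&=G_2(q,I)(t-x)-i\int_{t-x}^t(\tu+W_{\bar v})(t',x-t+t')\,dt',
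\end{align*}
with $W$ evaluated on $\tu,\tv$. Substitute the first two equations into $G_2$. The result is a fixed point problem whose derivative in the unknowns has norm $O(1/\nu)$ at the origin. For large $\nu$ the analytic implicit function theorem gives a unique small solution, analytic in small $f\in\cE$. Let $Rf=G_1(q,I)$ be the returned signal, and $R_0f$ the one without the defect. If $f$ vanishes for $t\le-L$, so does the solution, which is then the one started from rest.

We extend the Taylor coefficients of these maps complex multilinearly. This amounts to treating the fields and their conjugates as independent. For a signal $\sum_S\ep_Sf_S(t)$ with coefficients in $\cE$, the coefficients of the solution obey a triangular system of linear equations, each uniquely solvable in $\cE$. So any solution in the $\ep_j$ with coefficients in $\cE$ is the Taylor expansion. This proves the first statement of (i).

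Now let the defect be invisible from the left. Shift time, and let $f$ be small and continuous on $[0,L]$ with $f(0)=0$. Solve the driven problem without the defect, starting from zero. Its values at $x=0$ are $(R_0f,f)$. Extend them by zero for $t<0$ and by a constant for $t>L$.

The system (\ref{bulk}) is also hyperbolic with $x$ as the evolution variable. For small $f$ we can therefore continue these values to a small solution on $-L\le x\le0$. Take its restriction to $t=0$, extended by a constant for $x<-L$ and by zero for $x\ge0$, as Cauchy data. By finite speed of propagation, the solution on the whole line with these data has the values $(R_0f,f)$ at $x=0$, $0\le t\le L$.

By invisibility, the solution with the defect has the same values on the left of $x=0$. Its part in $x>0$ solves the driven problem with signal $f$. Hence $Rf=R_0f$.

So the Taylor coefficients of $R$ and $R_0$ agree on all signals which vanish in the far past. By continuity they agree on the closure $\cE_0$ of these signals in $\cE$. This closure contains $e^{-i\omega t}$ whenever $\im\omega>\nu$, which proves (i).

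For (ii), the same fixed point argument applied to (\ref{defect}) alone gives an analytic map $I\mapsto O$ near the origin of $\cE$. On exponentials with $\im\omega_j>\nu$ its Taylor coefficients are given by the $\cH_n$. The functions $e^{(\nu+j)t}$, $j\geq1$, span a dense subspace of $\cE_0$, by the Weierstrass theorem. So two defects with the same $\cH_n$ give the same output for all small inputs on $[0,L]$ with $I(0)=0$.

The set of continuous inputs on $[0,L]$ with $I(0)=0$ for which both solutions exist is open, and both outputs are analytic on it. It is also connected. Indeed, delaying an input by a time running from $0$ to $L$ joins it to zero within this set, because the rest point is an equilibrium. The identity theorem now gives equality of the outputs on the whole set. \qed

\section{The Six-wave Amplitude}

We show that $\cA_3\not\equiv0$ if $\beta\neq0$ in (\ref{W}). Put $B=4\beta$. The part of $W$ of degree six in the fields contributes a polynomial to $\cA_3$. The quartic part contributes nine exchange terms, one for each splitting of the six waves into triples $(z_i,z_j,w_l)$ and $(w_m,w_n,z_h)$.

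Let $\cN,\cM$ now denote the coefficients of $W_{\bar u},W_{\bar v}$ for the first triple, and $\cN',\cM'$ those of $W_u,W_v$ for the second:
\begin{align*}
\cN&=-gw_l(z_i+z_j)+Bz_iz_j,& \cM&=g(z_i+z_j)-\bar Bw_l,\\
\cN'&=-gz_h(w_m+w_n)+\bar Bw_mw_n,& \cM'&=-g(w_m+w_n)+Bz_h .
\end{align*}
Let $p,r$ be the sums for the first triple. By (\ref{shell}) those for the second are $-p,-r$. By (\ref{rec}) the exchange term is
\begin{equation}\label{exch}
\frac{r\cN\cN'+\cM\cN'+\cN\cM'+p\cM\cM'}{pr-1},
\end{equation}
whichever triple contains the added wave $w_3$. The denominator is given by (\ref{three}) for either triple. When it vanishes, the numerator equals $(\cN/p+\cM)(\cN'+p\cM')$.

Fix $z_1=z$, $w_1=w$ and $z_3=y$, with $z^2,w^2,y^2$ distinct and nonzero. Put
\[
\delta_1=z_1+z_2,\qquad\delta_2=w_1+w_2,\qquad\delta_3=z_3+w_3.
\]
The conditions (\ref{shell}) become
\[
\delta_1+\delta_2+\delta_3=0,\qquad \frac{\delta_1}{z_1z_2}+\frac{\delta_2}{w_1w_2}+\frac{\delta_3}{z_3w_3}=0 .
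\]
By the implicit function theorem they define a curve in $\cY_3$ through $\delta_1=\delta_2=\delta_3=0$, with
\[
\delta_1=\delta\,\frac{y^2-w^2}{w^2y^2}+O(\delta^2),\qquad \delta_2=\delta\,\frac{z^2-y^2}{z^2y^2}+O(\delta^2).
\]
As $\delta\to0$, the polynomial and the four terms with first triple $(z_i,z_3,w_l)$, $i,l\in\{1,2\}$, stay bounded. Up to bounded terms, (\ref{exch}) gives for the other five
\begin{align*}
(z_1,z_2,w_3):&\qquad-\frac{z^2(Bz^2+\bar By^2)(\bar Bw^2+By^2)}{\delta_1(y^2-z^2)},\\
(z_1,z_2,w_{1,2}):&\qquad\frac{z^2(Bz^2+\bar Bw^2)\bigl[g(y\pm w)^2\pm(B+\bar B)wy\bigr]}{\delta_1(w^2-z^2)},\\
(z_{1,2},z_3,w_3):&\qquad\frac{w^2(Bz^2+\bar Bw^2)\bigl[g(y\pm z)^2\pm(B+\bar B)zy\bigr]}{\delta_2(w^2-z^2)} .
\end{align*}
Adding them, we obtain
\begin{equation}
\lim_{\delta\to0}\delta\,\cA_3=z^2w^2y^2\;\frac{4gy^2(Bz^2+\bar Bw^2)-(Bz^2+\bar By^2)(\bar Bw^2+By^2)}{(y^2-z^2)(y^2-w^2)} .
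\end{equation}
The coefficient of $y^4$ in the numerator of the fraction is $-|B|^2$. So $\cA_3\not\equiv0$ whenever $\beta\neq0$, whatever the value of $g$ and the higher terms of $W$.

\end{document}
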